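\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}}
\newcommand{\refitem}[1]{\par\noindent[#1]}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Invariance of Plurigenera without an Extension Theorem}

\bigskip

\bigskip
The purpose of this note is to derive the following theorem of Siu [Si98]
directly from H\"ormander's $L^2$ estimate, applied with a smooth weight on
one fiber at a time.

\head{Main Theorem.} Let $\pi:X\to\Delta$ be a smooth projective family over
the unit disk whose fibers $X_t=\pi^{-1}(t)$ are of general type, and let
$m\geq1$. Then $\dim\Gamma(X_t,mK_{X_t})$ does not depend on $t$, and every
element of $\Gamma(X_t,mK_{X_t})$ is the restriction of an element of
$\Gamma(X,mK_X)$.

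\head{Notations and Conventions.} A smooth projective family is a proper
holomorphic submersion with connected fibers whose total space carries a
positive line bundle. Let $n$ be the dimension of the fibers. We write $K$
for $K_X$ and use $dt$ to identify $K|X_t$ with $K_{X_t}$. A fiber is of
general type if $K_{X_t}$ is big.

\medskip
The 1997 version of [Si98] assumes that for each $t$ there are sections
$s_0,\dots,s_{n+1}$ of some $m_tK$ whose quotients $s_j/s_0$ are coordinates
of $X$ at a point of $X_t$. This implies our hypothesis. Indeed, $n$ of the
quotients are coordinates of $X_t$ at that point, and counting monomials gives
$\dim\Gamma(X_t,\nu m_tK)\geq\binom{\nu+n}{n}$ for all $\nu\geq1$.

\medskip
For a holomorphic line bundle $M$ on $X$, an element of $\Gamma(X_0,M)$ is
called {\it extendable} if it is the restriction of a holomorphic section on
a neighborhood of $X_0$. The extendable elements form a subspace $E(M)$ of
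$\Gamma(X_0,M)$. When working near $X_0$ we replace $\Delta$ by a smaller
disk whenever this is convenient. In particular, any given smooth object on
$X$ may be assumed bounded. The letters $c$ and $C$ denote positive constants.

\medskip
All line bundles carry smooth Hermitian metrics, compatible with tensor
products, and $|\cdot|$ is the pointwise norm. Let $\theta$ be the curvature
form of $K$. For a tuple $F=(F_1,\dots,F_N)$ of holomorphic sections of $qK$
we put $|F|^2=\sum|F_j|^2$, so that $\ddbar\log|F|^2\geq-q\theta$ where
$F\neq0$. The volume form $dV$ on the fibers is defined by
$|\alpha|^2dV=(\sqrt{-1})^{n^2}\alpha\wedge\bar\alpha$ for $(n,0)$-forms
$\alpha$, and $\dist_t$ is the distance in $L^2(X_t,dV)$. Since $\pi$ is a
differentiable fiber bundle with compact fibers, the integral over $X_t$ of a
continuous function on $X$ is continuous in $t$.

\medskip
If $g$ is a smooth section of $M$ and $\Theta$ is a positive $(1,1)$-form,
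then $|\bar\partial g|_\Theta$ denotes the norm of the $M$-valued
$(0,1)$-form $\bar\partial(g|X_t)$, {\it taken along the fibers} and measured
with $\Theta|X_t$. We shall use the elementary consequence of the Weierstrass
preparation theorem that, for a nonzero holomorphic section $f$ of a line
bundle on $X_0$, the function $|f|^{-\delta}$ is integrable for all
sufficiently small $\delta>0$.

\head{History and Outline of the Proof of the Main Theorem.} Siu's proof
[Si98] compares two sequences of multiplier ideal sheaves by means of Skoda's
division theorem and the extension theorem of Ohsawa and Takegoshi [OT87].
Kawamata [K99] made the argument algebraic, and Siu [Si02] later removed the
hypothesis of general type. The case of K\"ahler families is treated, with
much heavier tools, in the recent preprint of Li, P\u aun, Wang and Zhou
[LPWZ26].

\medskip
The simplest earlier proofs known to us are those of P\u aun [P07] and
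Lazarsfeld [L09, Lecture 5]. P\u aun's proof covers all smooth projective
families. It extends an infinite sequence of sections by the
Ohsawa--Takegoshi theorem, estimates them uniformly, constructs a limit
metric, and applies the extension theorem again to that metric. B.-Y. Chen
[C26] has just given a very short proof of the extension theorem for domains
in ${\mathbb C}^n$, by iterating H\"ormander's estimate through a sequence of
weights; for use in P\u aun's argument the theorem must still be transferred
to singular metrics on a family. Lazarsfeld's proof is for fibers of general
type. It uses adjoint ideals, and so rests on resolution of singularities and
the vanishing theorem of Kawamata, Viehweg and Nadel.

\medskip
Both proofs produce extensions by an existence theorem on the total space. We
show that for fibers of general type this machinery can be dropped. We use no
$L^2$ extension theorem, no multiplier or adjoint ideals, no resolution of
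singularities, and no regularization or limit of metrics. The
$\bar\partial$-equation is never solved on $X$.

\medskip
The idea is that $E(M)$ is the limit of the spaces $\Gamma(X_t,M)$ as
$t\to0$ (Lemma 1). On $X_t$, H\"ormander's estimate bounds the distance from
a smooth section $g$ to the holomorphic sections by a weighted norm of
$\bar\partial g$. If $g$ vanishes near the poles of the weight, we can simply
let $t\to0$. The result is the same inequality on $X_0$, but now for the
distance to the {\it extendable} sections (Lemma 2). Applied to cut-offs of a
holomorphic section $\sigma$, it shows that $\sigma$ is at distance zero from
the extendable sections (Proposition 3). Finitely many applications of this
criterion prove the theorem.

\medskip
The induction in the final step is P\u aun's [P07], and the use of Kodaira's
lemma to end it at a finite stage goes back to [Si98]; compare also [L09].
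The statement of Proposition 3 is a known consequence of the
Ohsawa--Takegoshi theorem. Our contribution is its proof by the passage to the
limit in Lemma 2, which we have not found in the literature on plurigenera.
The pattern of cutting off a section on a limit space and correcting it on
nearby manifolds is familiar from the work of Tian [T90] and Donaldson and Sun
[DS14] on K\"ahler--Einstein metrics. The iterated logarithm which controls
the cut-off is the usual device from the theory of complete K\"ahler metrics,
as in [D82]. Our method gives no bound for the extensions, and we make no
claim about fibers which are not of general type.

\head{Lemma 1.} Let $M$ be a holomorphic line bundle on $X$. Then
$\dim\Gamma(X_t,M)=\dim E(M)$ for all $t$ outside a closed discrete subset of
$\Delta$. Moreover, for every smooth section $g$ of $M$ over $X$,
$$
\lim_{t\to0,\ t\neq0}\dist_t\bigl(g,\Gamma(X_t,M)\bigr)
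=\dist_0\bigl(g,E(M)\bigr).
$$

\head{Proof.} By Grauert's theorem [G60], the sheaf $\pi_*M$ is coherent, and
its rank $N$ equals $\dim\Gamma(X_t,M)$ outside a closed discrete subset of
$\Delta$. Being torsion free, it has a basis $e_1,\dots,e_N$ near $0$. The
restrictions $e_j|X_0$ span $E(M)$. They are also linearly independent: a
constant linear combination of the $e_j$ which vanishes on $X_0$ is divisible
by $t$, so its coefficients are divisible by $t$ and hence zero. Thus
$\dim E(M)=N$.

\medskip
Let $G_t$ denote the Gram determinant in $L^2(X_t,dV)$. Then
$G_t(e_1,\dots,e_N)$ is continuous in $t$ and nonzero at $0$, so the
$e_j|X_t$ form a basis of $\Gamma(X_t,M)$ for small $t\neq0$. The square of
the distance from $g|X_t$ to the span of the $e_j|X_t$ is
$G_t(g,e_1,\dots,e_N)/G_t(e_1,\dots,e_N)$, which is continuous at $t=0$.
Q.E.D.

\head{Lemma 2.} Let $p\geq2$ be an integer and let $Z$ be a closed analytic
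subset of $X$ not containing $X_0$. Let $\psi$ be a smooth function on $X-Z$
which is bounded above and satisfies
$$
\Theta:=(p-1)\theta+\ddbar\psi>0 .
$$
Then every smooth section $g$ of $pK$ over $X$ which vanishes in a
neighborhood of $Z$ satisfies
$$
\dist_0\bigl(g,E(pK)\bigr)^2\leq
e^{\sup\psi}\int_{X_0}|\bar\partial g|^2_\Theta\,e^{-\psi}\,dV .
$$

\head{Proof.} We use H\"ormander's estimate [H65] in the following standard
form [D82, Th\'eor\`eme 4.1].

\medskip
Let $Y$ be an $n$-dimensional Stein manifold and $L$ a holomorphic line
bundle on $Y$ with a smooth Hermitian metric of positive curvature $\Theta$.
Give $Y$ the K\"ahler metric $\Theta$, which need not be complete. Then for
every $\bar\partial$-closed square integrable $L$-valued $(n,1)$-form $v$
there is an $L$-valued $(n,0)$-form $w$ with $\bar\partial w=v$ and
$\|w\|_{L^2}\leq\|v\|_{L^2}$.

\medskip
For small $t$ the set $Z\cap X_t$ is a proper subvariety of the projective
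manifold $X_t$, so it lies in a hypersurface section $H$. We take for $Y$ the
affine manifold $X_t-H$, for $L$ the bundle $(p-1)K$ with its metric
multiplied by $e^{-\psi}$, and for $v$ the form $\bar\partial(g|X_t)$. We
obtain a section $w$ of $pK$ over $Y$ such that $g-w$ is holomorphic on $Y$
and
$$
\int_Y|w|^2e^{-\psi}\,dV\leq
\int_{X_t}|\bar\partial g|^2_\Theta\,e^{-\psi}\,dV<\infty .
$$
Since $\psi$ is bounded above, $g-w$ is square integrable and therefore
extends holomorphically across $H$. Hence
$$
\dist_t\bigl(g,\Gamma(X_t,pK)\bigr)^2\leq\int_Y|w|^2\,dV\leq
e^{\sup\psi}\int_{X_t}|\bar\partial g|^2_\Theta\,e^{-\psi}\,dV .
$$
The last integrand, extended by zero to $Z$, is a continuous function on $X$,
because $g$ vanishes near $Z$. Now let $t\to0$ and apply Lemma 1. Q.E.D.

\bigskip
We now fix an integer $m\geq2$. Let $A$ be a multiple of a positive line
bundle on $X$, with curvature form $\omega>0$. We take the multiple so large
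that $\omega-\theta>0$ near $X_0$ and that
$$
(A+rK)|X_0\ \hbox{ is generated by its global sections for }0\leq r<m.
\leqno(1)
$$
For small $t$, Kodaira's vanishing theorem gives
$\dim\Gamma(X_t,A)=\chi(X_t,A)$, which is independent of $t$. So by Lemma 1
$$
E(A)=\Gamma(X_0,A).\leqno(2)
$$
Since $K_{X_t}$ is big, Kodaira's lemma [L04, Proposition 2.2.6] provides for
each $t$ an integer $\ell\geq1$ with $\Gamma(X_t,\ell K-A)\neq0$. Some value
of $\ell$ occurs for uncountably many $t$, and for this value
$E(\ell K-A)\neq0$ by Lemma 1. After shrinking $\Delta$ we can therefore fix
$$
\tau\in\Gamma(X,\ell K-A)\quad\hbox{with}\quad\tau|X_0\not\equiv0 .
$$
This is the only place where the hypothesis of general type enters.

\head{Proposition 3.} Let $p\geq2$ and $q\geq1$ be integers, and let
$F=(F_1,\dots,F_N)$ be a tuple of holomorphic sections of $qK$ near $X_0$
with $F_1|X_0\not\equiv0$. If $\sigma\in\Gamma(X_0,pK)$ and the function
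$|\sigma|\,|F|^{-(p-1)/q}$ belongs to $L^4(X_0)$, then $\sigma$ is
extendable.

\head{Proof.} Put $b=\ell+q$. The section $f=\tau F_1$ of $bK-A$ does not
vanish identically on $X_0$. Let $Z$ be its zero-set and let
$\rho=\log|f|^2-C_0$, so that $\ddbar\rho=\omega-b\theta$ on $X-Z$. We choose
the constant $C_0$ so large that on $X-Z$
$$
\rho\leq-1\qquad\hbox{and}\qquad\omega+\frac{\omega-b\theta}{|\rho|}>0 .
$$
For $0<\epsilon<(p-1)/b$ define
$$
\psi=\frac{p-1-\epsilon b}{q}\,\log|F|^2+\epsilon\bigl(\rho-\log|\rho|\bigr).
$$
This function is smooth and bounded above on $X-Z$. From
$\ddbar\log|F|^2\geq-q\theta$ we get
$$
\Theta=(p-1)\theta+\ddbar\psi\geq
\epsilon\left(\omega+\frac{\omega-b\theta}{|\rho|}
+\frac{\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho}{\rho^2}\right).
$$
Thus $\Theta>0$, and
$$
|\bar\partial\rho|^2_\Theta\leq\rho^2/\epsilon .\leqno(3)
$$
Since $|F|$ is bounded and $|\rho|\leq e^{-\rho}$, we have on $X_0-Z$
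$$
|\sigma|^2e^{-\psi}\leq
C\,\bigl(|\sigma|\,|F|^{-(p-1)/q}\bigr)^2\,|f|^{-4\epsilon}.
$$
Fix $\epsilon$ so small that $|f|^{-4\epsilon}\in L^2(X_0)$. The
Cauchy--Schwarz inequality then gives
$$
\int_{X_0}|\sigma|^2e^{-\psi}\,dV<\infty .\leqno(4)
$$

\medskip
Let $\tilde\sigma$ be any $C^\infty$ extension of $\sigma$ to $X$, and let
$\kappa:{\mathbb R}\to[0,1]$ be a smooth function equal to $0$ on
$(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $\nu\geq1$ the section
$g_\nu=\kappa(\rho/\nu)\,\tilde\sigma$ is smooth on $X$ and vanishes near
$Z$. On $X_0$ we have
$\bar\partial g_\nu=\nu^{-1}\kappa'(\rho/\nu)\,\bar\partial\rho\otimes\sigma$,
which is supported in $\{-2\nu\leq\rho\leq-\nu\}$. By (3) it follows that
$|\bar\partial g_\nu|_\Theta^2\leq
4\epsilon^{-1}(\sup|\kappa'|)^2|\sigma|^2$ on $X_0$. Lemma 2 now yields
$$
\dist_0\bigl(g_\nu,E(pK)\bigr)^2\leq
C\int_{X_0\cap\{\rho\leq-\nu\}}|\sigma|^2e^{-\psi}\,dV
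$$
with $C$ independent of $\nu$. As $\nu\to\infty$ the right-hand side tends to
$0$ by (4), while $g_\nu|X_0\to\sigma$ in $L^2(X_0,dV)$. The
finite-dimensional space $E(pK)$ is closed, so it contains $\sigma$. Q.E.D.

\head{Final Step of the Proof of the Main Theorem.} Let $s$ be a nonzero
element of $\Gamma(X_0,mK)$, with $m\geq2$ as above. For an integer $j\geq0$
write $j=km+r$ with $0\leq r<m$, and put
$$
W_j=\tau\,s^k\,\Gamma(X_0,A+rK)\ \subset\ \Gamma\bigl(X_0,(\ell+j)K\bigr).
$$
If the elements of $W_j$ are extendable, let $F^{(j)}$ be a tuple of
extensions of a basis of $W_j$. By (1) and the compactness of $X_0$,
$$
|F^{(j)}|\geq c_j\,|\tau|\,|s|^k\quad\hbox{on }X_0\leqno(5)
$$
for some $c_j>0$.

\medskip
We claim that the elements of every $W_j$ are extendable. For $j=0$ this
follows from (2). Suppose it holds for $j$. Every $\sigma\in W_{j+1}$ is
divisible by $\tau s^k$, so $|\sigma|/|F^{(j)}|$ is bounded on $X_0$ by (5).
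Proposition 3 with $q=\ell+j$ and $p=q+1$ shows that $\sigma$ is extendable.
This proves the claim.

\medskip
Now take $j=km$ and put $a=(m-1)/(\ell+km)$. Since $ak<1$, (5) gives
$$
|s|\,|F^{(km)}|^{-a}\leq C\,|s|^{1-ak}\,|\tau|^{-a}\leq C'\,|\tau|^{-a}
\quad\hbox{on }X_0 .
$$
We fix $k$ so large that $|\tau|^{-a}\in L^4(X_0)$. Proposition 3 with
$q=\ell+km$ and $p=m$ shows that $s$ is extendable.

\medskip
Thus $E(mK)=\Gamma(X_0,mK)$, and by Lemma 1 the function
$t\mapsto\dim\Gamma(X_t,mK)$ is constant near $0$. Any point of the original
disk can play the role of $0$, so this function is constant on $\Delta$.

\medskip
The case $m=1$ is classical. The Hodge numbers $h^{i,n-i}(X_t)$ are upper
semicontinuous in $t$, and their sum is the Betti number $b_n(X_t)$, which is
constant. So each of them is constant, in particular
$h^{n,0}(X_t)=\dim\Gamma(X_t,K)$.

\medskip
Finally, for every $m\geq1$ the constancy of the dimension and Lemma 1 show
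that each element of $\Gamma(X_t,mK)$ comes from the stalk of $\pi_*(mK)$ at
$t$. By Cartan's Theorem A this stalk is generated by sections over the whole
disk, so the element is the restriction of a section over $X$. Q.E.D.

\bigskip
\noindent
{\it References.}

\medskip
\refitem{C26} Chen, B.-Y.: The weight-lowering technique and the
Ohsawa--Takegoshi extension theorem, arXiv:2612.27301 (2026).

\refitem{D82} Demailly, J.-P.: Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15
(1982), 457--511.

\refitem{DS14} Donaldson, S., Sun, S.: Gromov--Hausdorff limits of K\"ahler
manifolds and algebraic geometry, Acta Math. 213 (2014), 63--106.

\refitem{G60} Grauert, H.: Ein Theorem der analytischen Garbentheorie und die
Modulr\"aume komplexer Strukturen, Publ. Math. IH\'ES 5 (1960), 5--64.

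\refitem{H65} H\"ormander, L.: $L^2$ estimates and existence theorems for the
$\bar\partial$ operator, Acta Math. 113 (1965), 89--152.

\refitem{K99} Kawamata, Y.: Deformations of canonical singularities, J. Amer.
Math. Soc. 12 (1999), 85--92.

\refitem{L04} Lazarsfeld, R.: {\it Positivity in Algebraic Geometry I},
Springer, Berlin, 2004.

\refitem{L09} Lazarsfeld, R.: A short course on multiplier ideals,
arXiv:0901.0651 (2009).

\refitem{LPWZ26} Li, Y., P\u aun, M., Wang, Z., Zhou, X.: Psh variation of
singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth
K\"ahler families, arXiv:2610.07826 (2026).

\refitem{OT87} Ohsawa, T., Takegoshi, K.: On the extension of $L^2$
holomorphic functions, Math. Z. 195 (1987), 197--204.

\refitem{P07} P\u aun, M.: Siu's invariance of plurigenera: a one-tower proof,
J. Differential Geom. 76 (2007), 485--493.

\refitem{Si98} Siu, Y.-T.: Invariance of plurigenera, Invent. Math. 134
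(1998), 661--673; preprint version arXiv:alg-geom/9712016 (1997).

\refitem{Si02} Siu, Y.-T.: Extension of twisted pluricanonical sections with
plurisubharmonic weight and invariance of semipositively twisted plurigenera
for manifolds not necessarily of general type, in {\it Complex Geometry}
(G\"ottingen, 2000), Springer, Berlin, 2002, pp. 223--277.

\refitem{T90} Tian, G.: On Calabi's conjecture for complex surfaces with
positive first Chern class, Invent. Math. 101 (1990), 101--172.

\end{document}
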